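# Rigorous Crystal-Field Dependence of the Compensation and Critical Temperatures of a Ferrimagnetic Centered Rectangular Structure

Claude

*Autonomous unpublished manuscript*

**Abstract**

The mixed spin-1 and spin-1/2 Ising ferrimagnet on the centered rectangular lattice is studied in the thermodynamic limit by rigorous methods. For an explicit range of couplings, which contains the reference values of an earlier Monte Carlo study, we prove that the total magnetization reverses on heating if and only if the crystal field satisfies $D>-(J_1+J_3+2|J_{12}|)$. The lowest and highest reversal temperatures increase strictly with $D$ over this whole range. For every $D\ge0$ there is exactly one compensation point. Just above the threshold there is none, and the magnetization reverses by a jump. Finally, the critical temperature, which appeared constant in the simulations, is shown to increase strictly with $D$.

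## Introduction

At a compensation point, the sublattice moments of a ferrimagnet cancel although the system is still ordered. Gharaibeh et al. [1] simulated a mixed-spin ferrimagnet with five exchange couplings on the centered rectangular lattice. They found that the crystal field $D$ raises the compensation temperature and leaves the critical temperature apparently unchanged.

Approximate treatments of this effect can mislead. Buendía and Novotny [2] found numerically that a compensation point predicted by mean-field theory is absent on the square lattice, and that one appears when the spin-1/2 atoms interact strongly enough. Further simulations are reported in [3,4]. Exact results exist when the higher-spin atoms do not interact with each other and can be summed out, as on the Union Jack lattice [5,6] and on decorated lattices [7,8]. That reduction is unavailable for the model of [1], whose spin-1 sublattice is an interacting Blume–Capel system. Rigorous work on such systems [9–11] concerns their ordering transition. We know of no earlier proof that a compensation point of this model exists, is unique, or rises with $D$.

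The difficulty is that increasing $D$ strengthens both sublattice magnetizations, so the usual correlation inequalities say nothing about their difference. This paper bounds the change of one magnetization by the change of the other. The bound remains valid even where the spin-1 sublattice has a phase transition of its own. No simulations are used.

## 2. Model and formalism

### 2.1 Lattice structure and Hamiltonian

Sublattice $B=\mathbb Z^2$ carries spins $\sigma=\pm\frac12$. Sublattice $A$ consists of the plaquette centers and carries spins $S=0,\pm1$. In zero applied field, the Hamiltonian of [1] is

$$H=-J_1\sum_{[10]}S_aS_b-J_3\sum_{[01]}S_aS_b-J_2\sum_{[10]}\sigma_a\sigma_b-J_4\sum_{[01]}\sigma_a\sigma_b-J_{12}\sum_{\rm diag}S_a\sigma_b-D\sum_aS_a^2,$$

with $J_1,\dots,J_4>0$ and $J_{12}<0$. We write

$$J=J_1+J_3,\quad h=2|J_{12}|,\quad E=J+h,\quad \beta=1/T,\quad x=\beta E,\quad \Delta=\beta D .$$

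Put $\tau=-2\sigma$, and let $s_a$ denote $S_a$ or $\tau_a$ according to the sublattice. Then

$$-\beta H=\sum_{ab}K_{ab}s_as_b+\Delta\sum_aS_a^2$$

is ferromagnetic. The couplings are $\beta J_1,\beta J_3$ on $AA$ bonds, $\beta J_2/4,\beta J_4/4$ on $BB$ bonds, and $\beta h/4$ on $AB$ bonds.

In a finite volume, the free spins are those of a box in $B$ and all adjacent $A$ sites. All other spins are fixed at $s=+1$. The infinite-volume limit is the plus state. In this state define

$$m=\langle S_0\rangle,\qquad t=\langle\tau_0\rangle,\qquad M=\tfrac14(2m-t),$$

where $0$ denotes a reference site of the relevant sublattice. Thus $M$ is the signed total magnetization per site.

The system is *ordered* if $t>0$, and $T_C=\sup\{T:t>0\}$. A *compensation point* is a temperature with $t>0$ and $M=0$.

### 2.2 Correlation inequalities and calculations

We use the Griffiths and FKG inequalities [12–14]. Monomials in the spins have nonnegative expectations and covariances, and increasing functions are positively correlated. In particular, $m$ and $t$ are nondecreasing in every $K_{ab}$ and in $\Delta$. They are decreasing limits of continuous functions, so they are upper semicontinuous, and right-continuous in $D$.

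Deleting the $AB$ bonds and using the exact Ising magnetization [16] gives

$$t\ge(1-k^2)^{1/8}\quad\text{if}\quad k:=\frac1{\sinh(\beta J_2/2)\sinh(\beta J_4/2)}<1. \tag{1}$$

Let $T_B$ be the temperature at which $k=1$.

**Lemma 1.** *Let $q=\max\{\frac13,\,2/(2+e^{-\Delta})\}$. If $m>0$ and $M\ge0$, then $2qx\ge1$. In particular, $T<2E$.*

*Proof.* Let $X=\sum_bK_{0b}s_b$ be the field on $S_0$, and let $\langle\cdot\rangle_0$ denote the system with that site removed. With $N=\langle2\cosh X+e^{-\Delta}\rangle_0$,

$$N\langle S_0\rangle=\langle2\sinh X\rangle_0,\qquad N\langle X\rangle=\langle X(2\cosh X+e^{-\Delta})\rangle_0 .$$

Each Taylor coefficient of the first function is at most $q$ times that of the second, and $\langle X^n\rangle_0\ge0$. Hence $m\le q\beta(2Jm+ht)$. Now use $t\le2m$. ∎

The next bound uses the shifted-spin idea of Pearce [17].

**Lemma 2.** *Let $f=2\sinh x/(2\cosh x+e^{-\Delta})$. If $f<\frac12$, then $m\le f$.*

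*Proof.* Fixing every $\tau=1$ increases $m$ and gives a Blume–Capel model in the field $h$. Consider this model on a torus and put $r=1-2S\in\{-1,1,3\}$. Since

$$S_aS_b=\tfrac14r_ar_b+\tfrac12(S_a+S_b)-\tfrac14,$$

it is a ferromagnet in $r$ with single-site weight $e^{xS+\Delta S^2}$.

Let $\mu_n$ be the single-site moments of $r$, and $\pi$ the single-site probability of $r=3$. Then $\mu_1=1-2f\in(0,1)$. For odd $n$ we have $\mu_{n+1}\ge\mu_n\ge\mu_1$. For even $n$,

$$\mu_n=1+(3^n-1)\pi,\qquad\mu_{n+1}=\mu_1+3(3^n-1)\pi .$$

Thus $\mu_{n+1}\ge\mu_1\mu_n>0$ for all $n$. Expanding the Boltzmann factor in powers of the products $r_ar_b$ gives $\langle r_0\rangle\ge\mu_1$ term by term, that is, $\langle S_0\rangle\le f$.

The same bound holds at slightly larger fields. So the right derivative of the limiting pressure with respect to $\beta h$ is at most $f$. This derivative bounds the magnetization of every translation-invariant Gibbs state [14]. ∎

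The next two lemmas use Ginibre's duplicate variables [13]. For independent systems $s,s'$, put $u=s+s'$ and $v=s-s'$. Then

$$s_as_b+s'_as'_b=\tfrac12(u_au_b+v_av_b),\qquad s_as_b-s'_as'_b=\tfrac12(u_av_b+v_au_b).$$

Suppose $K'\le K$ and $\Delta'\le\Delta$, and fix all moduli $|u_a|,|v_a|$. The signs of the nonzero variables at free sites are summed independently, while $u=2$, $v=0$ on the boundary. The joint Boltzmann factor is a polynomial in the signs with nonnegative coefficients. Hence every polynomial of that kind has nonnegative expectation.

Below, $\delta$ denotes an unprimed quantity minus its primed counterpart.

**Lemma 3** (Lebowitz [18]). *For any sites $a,b$, possibly equal,*

$$\langle s_b\rangle'\,\delta\langle s_as_b\rangle\le\delta\langle s_a\rangle+\delta\langle s_b\rangle .$$

*Proof.* The factor $1-s_bs_b'$ is nonnegative and depends only on the moduli. Therefore

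$$0\le\langle(1-s_bs'_b)v_a\rangle=\delta\langle s_a\rangle-\langle s_b\rangle'\delta\langle s_as_b\rangle+\langle s_as_b\rangle'\delta\langle s_b\rangle,$$

and $\langle s_as_b\rangle'\le1$. ∎

We next compare derivatives in two parameters, following the strategy of Aizenman and Grimmett [19].

**Lemma 4.** *Locally in $(\beta,D)$ there is a constant $C$ such that, for small $\epsilon$,*

$$m(\beta,D-C|\epsilon|)\le m(\beta+\epsilon,D)\le m(\beta,D+C|\epsilon|),$$

*and likewise for $t$. Consequently, for each $\beta$, $M$ is jointly continuous at $(\beta,D)$ for all but countably many $D$.*

*Proof.* Let $F=S_0$ or $\tau_0$, in a large finite volume. Assign to each bond $ab$ with a free endpoint a free $A$ site $z$, different from the site of $F$, such that each of $a,b$ is equal or adjacent to $z$. For a $BB$ bond use an adjacent plaquette. For other bonds use a free $A$ endpoint, except that for an $AB$ bond at $S_0$ we use a common $A$ neighbor. Each $z$ is assigned boundedly many bonds.

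We claim that, uniformly in the volume,

$$\operatorname{Cov}(F,s_as_b)\le C_1\operatorname{Cov}(F,S_z^2). \tag{2}$$

Use duplicates with equal parameters, so that $2\operatorname{Cov}(F,G)=\langle(F-F')(G-G')\rangle$. Fix the moduli away from $z$, and sum $G-G'$ against the part of the Boltzmann factor involving $z$. For $G=S_z^2$ the result is

$$4e^{\Delta}\sinh\Big(\tfrac12\sum_cK_{zc}u_c\Big)\sinh\Big(\tfrac12\sum_cK_{zc}v_c\Big). \tag{3}$$

Expand (3) in the signs of the nonzero $u_c,v_c$, treating boundary signs as variables for the moment. Every square-free monomial that is odd in the $u$ signs and odd in the $v$ signs has a strictly positive coefficient.

For $G=s_as_b$ the result is also odd in both sets of signs, so it contains only these monomials. There are finitely many choices of neighboring moduli. Hence, for a locally uniform $C_1$, subtracting this result from $C_1$ times (3) leaves nonnegative coefficients. This proves (2).

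Summing (2) gives $|\partial_\beta\langle F\rangle|\le C\,\partial_D\langle F\rangle$. Integrate along straight lines and take the infinite-volume limit. The last assertion follows because monotone functions of $D$ have countably many discontinuities. ∎

## 3. Results and Discussions

We first state the results on the phase diagram, and then derive them from estimates on the sublattice magnetizations.

### 3.1 Phase diagrams

**Theorem 1 (exact threshold).** *Suppose $T_B>2E$.*

*(a) If $D\le-E$, then $M<0$ throughout the ordered phase.*

*(b) If $D>-E$, then $M\to\frac14$ as $T\to0$, while $M<0$ at every ordered temperature $T\ge2E$.*

*(c) There is $\epsilon>0$ such that, for $-E<D<-E+\epsilon$, no compensation point exists. The reversal in (b) is then discontinuous.*

For $D>-E$, define the lowest and highest reversal temperatures by

$$T_-(D)=\inf\{T:M<0\},\qquad T_+(D)=\sup\{T:t>0,\ M\ge0\}.$$

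The main result assumes

$$\min(J_2,J_4)\ge6E, \tag{4}$$

which implies $T_B>2E$.

**Theorem 2 (compensation line).** *Suppose (4) holds.*

*(a) There is a continuous function $D^*:(0,2E]\to(-E,\infty]$ such that $M<0$ for $D<D^*(T)$ and $M>0$ for $D>D^*(T)$.*

*(b) Both $T_-$ and $T_+$ are strictly increasing on $(-E,\infty)$. They satisfy $0<T_-\le T_+<1.86E$ and tend to zero as $D\downarrow-E$.*

*(c) $T_+(D)$ is a compensation point whenever $D\ge-T_+(D)\ln2$. This includes all $D\ge0$ and an interval of negative $D$.*

*(d) For $D\ge0$ the compensation point $T_{comp}=T_-=T_+$ is unique and depends continuously on $D$. In the ordered phase, $M>0$ below it and $M<0$ above it.*

**Theorem 3 (critical line).** *For all $J_1,\dots,J_4>0$ and $J_{12}<0$, $T_C$ is a strictly increasing function of $D\in\mathbb R$.*

The reference couplings of [1] are $J_1=0.3$, $J_2=4.5$, $J_3=0.1$, $J_4=4$ and $J_{12}=-0.1$. They give $E=0.6$ and satisfy (4). The reversal threshold is therefore exactly $D=-0.6$, and no crystal field can raise a compensation point to $T=1.12$. The rising compensation line in Fig. 3 of [1] is confirmed, while the critical line in that figure can be only approximately flat.

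Theorem 1(a,b) also holds, with the same proof, when $J_1=J_3=0$. It then gives the crystal-field boundary observed numerically in [2].

### 3.2 Magnetic properties

#### The sign of the total magnetization

*Proof of Theorem 1.* (a) Here $\Delta\le-x$. For $x\le1$, both $2x/3$ and $4x/(2+e^x)$ are less than one, so Lemma 1 gives $M<0$ whenever $t>0$.

Let $x\ge1$. Then

$$1-2f\ge\frac{3e^{-x}}{2e^x+e^{-x}}\ge e^{-2x}.$$

Put $y_i=J_i/(4E)$. The hypothesis says that $\sinh y_2\sinh y_4>1$, which implies $y_2+y_4>1$. Since $\sinh(\lambda y)\ge e^{(\lambda-1)y}\sinh y$ for $\lambda\ge1$, we get $1/k>e^{2x-1}\ge e^x$. By (1) and Lemma 2,

$$t\ge1-k^2>1-e^{-2x}\ge2f\ge2m .$$

This proves (a). The conditions $2qx<1$ and $2f<1-k^2$ used here are strict and continuous in the parameters. Compactness therefore gives the following statement.

$(*)$ For every $T_0>0$ there is $\epsilon>0$ such that $M<0$ when $T_0\le T\le2E$ and $D<-E+\epsilon$.

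(b) The assertion for $T\ge2E$ is Lemma 1. For low $T$, write the mean energy per cell, relative to the all-plus configuration, as

$$\sum_{i=1,3}\frac{J_i}2\langle(S_a-S_b)^2\rangle+\sum_{i=2,4}\frac{J_i}4\langle1-\tau_a\tau_b\rangle+h\langle S_a^2-S_a\tau_b\rangle+(D+E)\langle1-S_a^2\rangle, \tag{5}$$

where each $ab$ is a bond of the appropriate type. Every term is nonnegative. By the Gibbs variational principle, the sum is at most $T\ln6$. Thus $\langle S_a\tau_b\rangle\to1$ as $T\to0$. Since $t\to1$ by (1), also $m\to1$.

(c) We use the following consequence of Pirogov–Sinai theory and its completeness theorem [20]. Consider a finite-range, translation-invariant Hamiltonian on $\mathbb Z^2$ with finite spin space. Suppose it has finitely many periodic ground states, all constant, and satisfies the Peierls condition. Then, at sufficiently low temperature and under a sufficiently small local perturbation, each translation-invariant extremal Gibbs state agrees at a given site with one of these ground states with probability at least $0.99$.

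Take one $A$ site and one $B$ site as a cell. At $D=-E$, the energy in (5) is a sum of nonnegative bond terms. They all vanish only in the four constant configurations $(S,\tau)=(1,1),(-1,-1),(0,1),(0,-1)$. Each nonzero term is bounded away from zero, so the Peierls condition holds.

The plus state is extremal by FKG. Hence, for $T<T_0$ and $D$ near $-E$, we have $t\ge0.98$, and $m$ is within $0.02$ of $0$ or $1$. Thus $M\ne0$. Statement $(*)$ and Lemma 1 exclude compensation at higher temperatures. ∎

#### The response of sublattice B

We will represent the effect of sublattice $A$ by constraints that force certain $B$ spins to be equal. The following estimate is uniform in the number and range of these constraints.

**Lemma 5.** *Consider sublattice $B$ alone, in a finite box with plus boundary condition. Impose any finite collection of constraints $\tau_y=\tau_z$, called links, which may involve boundary sites. Suppose $e^{-\beta J_2/2},e^{-\beta J_4/2}\le\frac15$, and put $\theta=e^{-\beta(J_2+J_4)}$. Then, for all $a,b$,*

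$$\sum_y\operatorname{Cov}(\tau_y,\tau_a\tau_b)\le20\,\theta. \tag{6}$$

*Adding one link increases $\sum_y\langle\tau_y\rangle$ by at most $10.1\,\theta$.*

*Proof.* Links are infinite ferromagnetic couplings, so the Griffiths and FKG inequalities apply.

*Step 1: reduction to a cluster.* This step is an argument of Bricmont, Lebowitz and Pfister [21]. Let $C_a$ be the cluster of minus spins containing $a$, where both bonds and links count as connections. It is empty if $\tau_a=1$.

Given $C_a=C\neq\emptyset$, the spins outside $C$ have the law obtained by conditioning $C$ and its neighbors to be plus. By FKG, the conditional mean of $\tau_y$ is then at least $\langle\tau_y\rangle$ for $y\notin C$. Hence

$$\operatorname{Cov}(\tau_y,\tau_a)=2\big\langle\mathbf 1_{\tau_a=-1}(\langle\tau_y\rangle-\tau_y)\big\rangle\le4P(y\in C_a). \tag{7}$$

*Step 2: a Peierls bound.* For any set $Q$ of bonds,

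$$P(\tau_y\tau_z=-1\text{ for all }yz\in Q)\le w(Q):=\prod_{yz\in Q}e^{-2K_{yz}}. \tag{8}$$

To see this, divide the left side by the probability that all these bonds are satisfied. The ratio is

$$w(Q)\,\frac{\langle\prod_Q(1-\tau_y\tau_z)\rangle_0}{\langle\prod_Q(1+\tau_y\tau_z)\rangle_0},$$

where the couplings on $Q$ are deleted in $\langle\cdot\rangle_0$. The fraction is at most one by the first Griffiths inequality.

*Step 3: sums over polygons.* Identify a simple dual polygon $\gamma$ with the bonds it crosses. Summing over polygons surrounding a fixed site, put

$$R_0=\sum_\gamma w(\gamma),\qquad R_1=\sum_\gamma\operatorname{area}(\gamma)\,w(\gamma).$$

A polygon of length $n$ crosses at least two bonds of each direction, so $w(\gamma)\le\theta\,5^{4-n}$. Its area is at most $\lfloor n^2/16\rfloor$.

Up to translation there are $1,2,7,28,124$ polygons of lengths $4,6,8,10,12$ [22]. In general there are at most $(6/n)3^{n-4}$. Indeed, each gives $2n$ closed walks from the origin, with at most $4\cdot3^{n-4}$ choices for the first $n-3$ steps and three for the completion. The number of translates surrounding a given site equals the area. Therefore

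$$\frac{R_1}\theta\le1+\frac{2\cdot2^2}{5^2}+\frac{7\cdot4^2}{5^4}+\frac{28\cdot6^2}{5^6}+\frac{124\cdot9^2}{5^8}+\frac3{16}\sum_{j\ge7}j^3\Big(\frac9{25}\Big)^{j-2}.$$

The first five terms total less than $1.59$. The series starts below $2.08$ and has successive ratios below $0.54$, so its contribution is less than $0.85$. Thus $R_0\le R_1\le2.44\,\theta$, where $\theta\le1/625$.

*Step 4: following the links.* Take a configuration with $\tau_a=-1$, and decompose its unsatisfied dual bonds into edge-disjoint simple polygons. A spin is minus exactly when an odd number of these surround it.

We select some of the polygons in order. At each stage, let $\eta_y=(-1)^{n_y}$, where $n_y$ counts the selected polygons surrounding $y$. Start with none and repeat the following rule.

- If $\eta_a=1$, an unselected polygon surrounds $a$. Select one.
- Otherwise, take the first link $yz$, in a fixed order, with $\eta_y\ne\eta_z$. Since $\tau_y=\tau_z$, an unselected polygon surrounds $y$ or $z$. Select one.
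- If $\eta_a=-1$ and there is no such link, stop.

At the end, $\eta$ is constant across links and across bonds joining two minus spins. Hence $\eta=-1$ on $C_a$, and $|C_a|$ is at most the total selected area.

The first polygon surrounds $a$. Each later polygon surrounds one of at most two sites *determined by the previously selected polygons*. Apply (8) to the union of the selected polygons and sum over all possible lists. This gives

$$\langle|C_a|\rangle\le\sum_{j\ge1}jR_1(2R_0)^{j-1}=\frac{R_1}{(1-2R_0)^2}<2.5\,\theta .$$

By (7), $\sum_y\operatorname{Cov}(\tau_y,\tau_a)\le10\,\theta$. The function $\tau_a+\tau_b-\tau_a\tau_b$ is increasing, so FKG gives (6).

Finally, $P(\tau_a=-1)\le\langle|C_a|\rangle\le0.004$, so $\langle\tau_a\tau_b\rangle\ge0.984$. Adding the link $ab$ changes $\langle\tau_y\rangle$ by $\operatorname{Cov}(\tau_y,\tau_a\tau_b)/(1+\langle\tau_a\tau_b\rangle)$, and $20/1.984<10.1$. ∎

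Under (4), $x\ge\frac12$ gives $k\le1/\sinh^2(3/2)$, so $k^2<0.05$ and $t>0.99$. If also $x\le0.54$, then $f<\tanh0.54<0.495$, and Lemma 2 gives $M<0$. Together with Lemma 1, this shows that

$$t>0,\ M\ge0\quad\Longrightarrow\quad x>0.54,\quad t>0.99,\quad m>0.49. \tag{9}$$

We can now compare the two sublattices.

**Proposition 6.** *Assume (4). If $\beta'\le\beta$, $\Delta'\le\Delta$, $x'\ge0.54$ and $m'\ge0.49$, then*

$$\delta t\le0.4\,\delta m+84\,e^{-12x'}\delta x. \tag{10}$$

*Proof.* We use part of the diluted random-cluster representation of Graham and Grimmett [9]. In a finite volume, put $\psi_a=S_a^2$. Open each $AA$ or $AB$ bond with $s_as_b=1$ independently, with probability $p_{ab}=1-e^{-2K_{ab}}$. Let $\xi$ be the set of open bonds.

Given the other occupations, the odds for $\psi_a=1$ are $2e^\Delta\langle\cosh\sum_bK_{ab}s_b\rangle$. Here the average is in the Ising model on $B$ and the other occupied sites. By the Griffiths inequalities, these odds increase with those occupations, with $\beta$ and with $\Delta$. Holley's criterion [15] shows that $\psi$ stochastically dominates $\psi'$.

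Given $\psi$, the set $\xi$ is a marginal of an Ising random-cluster measure, which increases stochastically with its couplings [15]. We can therefore couple the two systems so that $\psi'\le\psi$ and $\xi'\subset\xi$.

Given $\xi$, summing out the $A$ spins leaves exactly the model of Lemma 5. The $B$ sites in each open cluster are linked, and clusters meeting the boundary are linked to a fixed plus spin. Opening one more bond amounts to adding at most one link.

Pass from $\xi'$ to $\xi$ one bond at a time, and then raise the $BB$ couplings using (6). Divide by the volume and take the limit. With $n$ the mean number of open bonds per cell,

$$\delta t\le10.1\,\theta'\delta n+5\,\theta'(J_2+J_4)\,\delta\beta. \tag{11}$$

It remains to bound $\delta n$. A bond is open with probability $\frac12p_{ab}\langle s_as_b+s_a^2s_b^2\rangle$. Since $m'\ge0.49$ and $t'>0.99$, Lemma 3 gives

$$\delta\langle S_a^2\rangle\le4.1\,\delta m,\qquad\delta\langle S_aS_b\rangle\le4.1\,\delta m,\qquad\delta\langle S_a\tau_b\rangle\le1.02(\delta m+\delta t).$$

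The coupling $\psi'\le\psi$ gives $\delta\langle S_a^2S_b^2\rangle\le2\delta\langle S_a^2\rangle\le8.2\,\delta m$. A cell has two $AA$ bonds and four $AB$ bonds, and for these $\sum\delta p_{ab}\le2E\,\delta\beta$. Hence

$$\delta n\le22.6\,\delta m+2.1\,\delta t+2E\,\delta\beta .$$

Insert this in (11), and use $\theta'\le1/625$ and $E\le(J_2+J_4)/12$. We obtain

$$0.966\,\delta t\le0.366\,\delta m+6.69\,\theta'(J_2+J_4)\,\delta\beta .$$

Finally, $ye^{-\beta'y}$ decreases for $y\ge12E$, so $\theta'(J_2+J_4)\le12Ee^{-12x'}$. This gives (10). ∎

#### Continuity of the magnetization

By Theorem 1(c), a change of sign need not be a zero, so a separate argument is needed. It uses the principle that a positive boundary field selects the plus state [23], in the spirit of Bodineau's treatment of the Ising model [24]. Here a circuit in sublattice $B$ supplies that field.

**Lemma 7.** *Under (4), $m$ and $t$ are jointly continuous in $(\beta,D)$ at every point with $x\ge0.54$ and $\Delta\ge-\ln2$.*

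*Proof.* Only lower semicontinuity is needed. Let $F=S_0$ or $\tau_0$, and let $\Gamma$ be a circuit of $BB$ bonds surrounding a large box $\Lambda_n$.

Consider the spins inside $\Gamma$, with $\tau=1$ on $\Gamma$, and delete the $AA$ bonds crossing $\Gamma$. Apply an additional term $\lambda S_a$ in the exponent at each inner endpoint $a$ of a deleted bond. Call the resulting expectation of $F$ $g_\Gamma(\lambda)$. Each such endpoint has two neighbors on $\Gamma$, so it already feels a field of at least $\beta h/2$.

For real $\lambda\ge2\beta J$, the Griffiths inequalities place $g_\Gamma(\lambda)$ between $\langle F\rangle$ and the plus expectation in $\Lambda_{n-2}$. Thus $g_\Gamma(\lambda)\to\langle F\rangle$ along any sequence of circuits with $n\to\infty$.

Write each $S$ as the average of two Ising spins coupled with strength $\frac12(\Delta+\ln2)\ge0$ [12]. The Lee–Yang theorem [14] says that a ferromagnetic Ising partition function is nonzero when all fields have positive real part. By Hurwitz's theorem, some fields may also be held at zero. Hence $g_\Gamma$ is analytic for $\operatorname{Re}\lambda>-\beta h/2$.

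Adding a field $\zeta$ to one Ising spin at the site of $F$ shows in the same way that $\cosh\zeta+g_\Gamma\sinh\zeta\ne0$ for $\operatorname{Re}\zeta>0$. So $g_\Gamma$ omits every value of negative real part, except possibly $-1$. By Montel's theorem these functions form a normal family, and convergence on the real half-line extends to $\lambda=0$:

$$\sup_{\Gamma\text{ around }\Lambda_n}|g_\Gamma(0)-\langle F\rangle|\longrightarrow0. \tag{12}$$

Now take nearby parameters, marked by a tilde, in a large finite volume. Open each satisfied $BB$ bond with probability $1-e^{-2\tilde K}$, and declare bonds between fixed spins open. Given the other bond states, the spins form a ferromagnet. A bond is therefore open with conditional probability at least

$$\tfrac12(1-e^{-2\tilde K})(1+\tanh\tilde K)=\tanh\tilde K\ge\tfrac23 .$$

The open bonds dominate independent percolation of density $\frac23$, which is supercritical and has a subcritical dual [15]. Given $\epsilon>0$, choose $n$ large and then $N$ large. With probability at least $1-\epsilon$, an open circuit in $\Lambda_N$ surrounds $\Lambda_n$ and is joined to the boundary.

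Condition on the outermost such circuit $\Gamma$ and on the bond states on and outside it. The spins again form a ferromagnet, now with $\tau=1$ on $\Gamma$. So the conditional mean of $F$ is at least $\tilde g_\Gamma(0)$. When there is no such circuit, the conditional mean given all bond states is nonnegative. Thus

$$\widetilde{\langle F\rangle}\ge(1-\epsilon)\min_\Gamma\tilde g_\Gamma(0).$$

The minimum is over finitely many continuous functions of the parameters. Together with (12), this proves lower semicontinuity. ∎

#### The compensation and critical lines

*Proof of Theorem 2.* (a) Fix $T\le2E$, so that $t>0$. Suppose $M(T,D')\ge0$ and $D>D'$. By (9), Proposition 6 applies with $\delta x=0$, giving

$$4\,\delta M\ge1.6\,\delta m .$$

In finite volume, $\partial_\Delta\langle S_0\rangle\ge\operatorname{Cov}(S_0,S_0^2)=\langle S_0\rangle\langle1-S_0^2\rangle$. This is bounded away from zero on $[D',D]$, so $\delta m>0$ and $M(T,D)>0$.

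Set $D^*(T)=\inf\{D:M\ge0\}$. By right-continuity, $M\ge0$ exactly when $D\ge D^*(T)$. Theorem 1(a) gives $D^*>-E$.

For continuity, take any $D\ne D^*(T)$ outside the countable exceptional set of Lemma 4. The strict sign of $M(T,D)$ persists at nearby temperatures, so $D^*$ remains on the same side of $D$. Such values of $D$ are dense, which proves continuity.

(b) By Theorem 1(b), $D^*(T)\to-E$ as $T\to0$. By (9), $D^*(T)=\infty$ for $T\ge E/0.54$. Therefore

$$T_-(D)=\inf\{T:D^*(T)>D\},\qquad T_+(D)=\max\{T:D^*(T)\le D\}$$

lie in $(0,E/0.54)$ and satisfy $D^*(T_\pm)=D$. If $D_2>D$, continuity gives $D^*<D_2$ in a neighborhood of each of these two temperatures. Hence $T_\pm(D_2)>T_\pm(D)$. The limit as $D\downarrow-E$ follows from $(*)$.

(c) We have $M\ge0$ at $T_+$ and $M<0$ just above it. By (9) and Lemma 7, $M(T_+,D)=0$. Since $T_+$ is positive and increasing, the stated condition also holds for all sufficiently small negative $D$.

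(d) Fix $D\ge0$, so that the couplings and $\Delta$ are all nondecreasing in $\beta$. Suppose $t>0$ and $M\ge0$ at $\beta_1$, and let $\beta_2>\beta_1$. We show that $M(\beta_2)>0$.

This is immediate if $m(\beta_2)>\frac12$. Otherwise, (9) gives $0.49\le m\le0.5$, $t>0.99$ and $x>0.54$ throughout $[\beta_1,\beta_2]$.

Put $\rho=\langle S_0^2\rangle$. The field on $S_0$ has modulus at most $2x$. Conditioning on the other spins gives $\rho\ge\frac23$ and $\langle S_0s_b\rangle\le\rho\tanh2x$. Also $\langle S_0^2s_b\rangle\ge\rho\langle s_b\rangle$.

In the finite-volume derivative of $\langle S_0\rangle$ with respect to $\beta$, all terms are nonnegative. Keep only the bonds at $S_0$. Their contribution converges to

$$\sum_b\frac{K_{0b}}\beta\operatorname{Cov}(S_0,S_0s_b)\ge\rho\,[\,2Jm+ht-(2J+h)m\tanh2x\,].$$

The right side is at least

$$\tfrac23(0.98)E(1-\tanh2x)\ge1.1\,Ee^{-4x}.$$

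Divide the interval into steps with $0<\delta x\le0.01$. Integration and dominated convergence give $\delta m\ge e^{-4x'}\delta x$ on each step. Proposition 6 now yields

$$4\,\delta M\ge\big(1.6-84e^{-8x'}\big)e^{-4x'}\delta x>0,$$

because $84e^{-4.32}<1.2$. Hence $M(\beta_2)>0$.

It follows that $M>0$ for every $T<T_+$. With (c), this proves uniqueness and the stated signs. By Lemma 7, the signs at $T_{comp}\pm\epsilon$ persist under small changes of $D$, so $T_{comp}$ is continuous on $[0,\infty)$. ∎

*Proof of Theorem 3.* By the Griffiths inequalities, $T_C$ lies between $T_B>0$ and the finite critical temperature of the Ising model obtained at $D=\infty$.

Let $D'<D$. Lemma 4 provides a fixed $\epsilon>0$ such that

$$t(\beta-\epsilon,D)\ge t(\beta,D')$$

for all $\beta$ near $1/T_C(D')$. Let $\beta$ approach this value through points with $t(\beta,D')>0$. Then $1/T_C(D)\le1/T_C(D')-\epsilon$. ∎

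## Conclusion

Under condition (4), the enhancement of the compensation temperature observed in [1] holds rigorously in the thermodynamic limit. Reversal begins at the exact threshold $D=-(J_1+J_3+2|J_{12}|)$, and the lowest and highest reversal temperatures then rise strictly with $D$. The reversal is a jump near the threshold and a unique compensation point for every $D\ge0$. The critical temperature rises strictly with $D$ whether or not (4) holds.

Two questions remain open. For $-E<D<0$ we have not proved that $T_-=T_+$, nor located the change from a jump to a continuous reversal. Condition (4) is also only sufficient, and it excludes the large values of $|J_{12}|$ at which [1] reports a nonmonotonic compensation temperature.
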